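\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\simto}{\overset{\sim}{\longrightarrow}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\title{An elementary proof of the reciprocity law for the
monodromies at infinity of holonomic $\SD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

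\begin{abstract}
Using the irregular Riemann-Hilbert correspondence, Kudomi and Takeuchi
showed that the Fourier transform inverts the eigenvalues $\lambda\neq1$
of the monodromy at infinity of a holonomic D-module on the affine line
whose slopes at infinity are at most one. We prove this by expanding
solutions in Laurent series and taking their Laplace transforms term by
term. The argument shows also that the sizes of the Jordan blocks are
preserved. Their formula for regular holonomic D-modules in higher
dimensions follows, with the same refinement.
\end{abstract}

\section{Introduction}\label{intro}

Let $W=\CC[z,\partial_z]$ and $W^*=\CC[w,\partial_w]$ be the Weyl algebras
of the affine line $X=\CC_z$ and of its dual $Y=\CC_w$. We identify a
coherent algebraic $\SD$-module on an affine space with its module of
global sections. Write $P\mapsto P^\wedge$ for the isomorphism
\begin{equation}
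W\simto W^*\qquad(z\mapsto-\partial_w,\ \partial_z\mapsto w).
\end{equation}
The Fourier transform $M^\wedge$ of a left $W$-module $M$ is the vector
space $M$ with the action of $W^*$ given by $P^\wedge m=Pm$. This makes
sense whether or not $M$ is finitely generated. If $M$ is holonomic, so is
$M^\wedge$.

For holonomic $M$, the formal structure of $M^\wedge$ is given by the
stationary phase formula (see Malgrange \cite{Mal91}, Bloch-Esnault
\cite{BE04}, Sabbah \cite{Sab08} and Arinkin \cite{Ari08}). At an
irregular singular point, however, the monodromy depends also on the
Stokes data. Those of $M^\wedge$ are described by
D'Agnolo-Hien-Morando-Sabbah \cite{DHMS20} for regular $M$, following
\cite{Mal91}, and by Mochizuki \cite{Moc18} in general. In \cite{KT24},
Kudomi and Takeuchi found a direct relation between the monodromies at
infinity of $M$ and $M^\wedge$, in which no Stokes data appear.

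The purpose of this paper is to give an elementary proof of their result.
For $R\gg0$ the holomorphic solutions of a holonomic module $M$ form a
local system on $\{|z|>R\}$. Its monodromy $A(M)$ along a counterclockwise
circle is called the monodromy at infinity of $M$. For $\lambda\in\CC^*$
let $\mu(M,\lambda)$ be the multiplicity of $\lambda$ as an eigenvalue of
$A(M)$, and set
\begin{equation}
\mu_k(M,\lambda):=\dim\Ker\,(A(M)-\lambda)^k\qquad(k\geq1).
\end{equation}
These numbers determine the Jordan blocks of $A(M)$ for $\lambda$, and they
are equal to $\mu(M,\lambda)$ for $k\gg0$.

\begin{definition}[\cite{KT24}]
A holonomic $W$-module has a \emph{moderate irregularity at infinity} if
none of its exponential factors at $z=\infty$ has a pole of order $>1$.
\end{definition}

\begin{theorem}\label{MT-1}
Let $M$ be a holonomic $W$-module with a moderate irregularity at infinity,
and let $\lambda\in\CC^*\setminus\{1\}$. Then
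\begin{equation}
\mu_k(M,\lambda)=\mu_k(M^\wedge,\lambda^{-1})\qquad\text{for all }k\geq1.
\end{equation}
In particular, $\mu(M,\lambda)=\mu(M^\wedge,\lambda^{-1})$.
\end{theorem}

The last equality is the reciprocity law \cite[Theorem 1.2]{KT24}. The
proof given there, which is the only earlier one we know, combines the
irregular Riemann-Hilbert correspondence \cite{DK16}, the enhanced
Fourier-Sato transform \cite{KS16}, the description of enhanced solution
complexes in \cite{KT23} and monodromy zeta functions. Ours rests on the
following observation. A solution with monodromy
$\lambda=e^{2\pi i\alpha}\neq1$ is a two-sided series, to which we can
apply the rule
\begin{equation}\label{eq:idea}
\sum_{n\in\ZZ}a_nz^{\alpha+n}\longmapsto
\sum_{n\in\ZZ}\Gamma(\alpha+n+1)\,a_nw^{-\alpha-n-1}.
\end{equation}
The left-hand side converges near infinity and grows at most exponentially
if and only if $n!\,a_n$ and $a_{-n}$ grow at most geometrically as
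$n\to+\infty$. The rule \eqref{eq:idea} exchanges these two conditions,
and it replaces $\lambda$ by $\lambda^{-1}$. To take care of logarithms,
we let $\alpha$ be a matrix. The only analytic tools in the proof are the
inequalities of Cauchy and Gronwall. The formal normal form of $M$ is used
once, since it defines the exponential factors, and the stationary phase
formula is not used.

Some of the ingredients have a long history. As an operation on formal
two-sided series with a matrix exponent, \eqref{eq:idea} was introduced for
arithmetic purposes by Manjra-Remmal \cite[Section 5.1]{MR06}, after
Andr\'e's formal Laplace transform \cite{And00}. The estimates for $n\geq0$
are those of the classical Borel transform of entire functions of
exponential type. Lemmas \ref{lem:rect} and \ref{lem:growth} below are
standard facts about Newton polygons (cf.\ \cite{Mal91}), which we prove
for completeness. Finally, Arinkin \cite{Ari08} obtains the local Fourier
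transforms by applying $(\cdot)^\wedge$ to modules of formal series, and
Proposition \ref{prop:laplace} is an analytic statement in the same spirit.
What we add is the remark that the formal transform is a bijection on the
convergent series of exponential type, and that this proves the
reciprocity law.

Theorem \ref{MT-1} is proved in Sections \ref{prelim} and \ref{dim-1}. In
Section \ref{dim-N} we deduce from it the higher-dimensional formula
\cite[Theorem 4.1]{KT24}.

\section{Preliminaries}\label{prelim}

In this section, we express $\mu_k(M,\lambda)$ as the dimension of a space
of series solutions. Everything applies equally to $W^*$, with $w$ in place
of $z$.

\subsection{Rectangular operators}

We call an operator $P\in W$ \emph{rectangular} if for some $p,q\geq0$ it
has the form
\begin{equation}\label{eq:rect}
P=\sum_{i=0}^p\sum_{j=0}^qc_{ij}z^i\partial_z^j
\qquad(c_{ij}\in\CC,\ c_{pq}\neq0).
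\end{equation}
We call a $W$-module rectangular if each of its elements is annihilated by
some rectangular operator. By the Leibniz rule,
$(z^i\partial_z^j)^\wedge=(-\partial_w)^iw^j$ is the sum of
$(-1)^iw^j\partial_w^i$ and a linear combination of the monomials
$w^{j-l}\partial_w^{i-l}$ with $1\leq l\leq\min(i,j)$. Hence $P^\wedge$ is
rectangular if $P$ is, and so
\begin{equation}\label{eq:stable}
M\text{ is rectangular}\quad\Longrightarrow\quad
M^\wedge\text{ is rectangular}.
\end{equation}

Let us recall what the exponential factors of a holonomic module $M$ at
infinity are. By the Hukuhara-Levelt-Turrittin theorem (see e.g.\
\cite{Mal91}), for some $r\geq1$ and $K:=\CC((z^{-1/r}))$ the vector space
$K\otimes_{\CC[z]}M$ has a basis $e_1,\dots,e_d$ such that
\begin{equation}\label{eq:HLT}
\partial_ze_i=\varphi_i'\,e_i+z^{-1}\sum_j\gamma_{ij}e_j
\qquad(\varphi_i\in z^{1/r}\CC[z^{1/r}],\ \gamma_{ij}\in\CC).
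\end{equation}
The exponential factors are the $\varphi_i$. Thus the irregularity at
infinity is moderate if and only if all the derivatives $\varphi_i'$ belong
to $\CC[[z^{-1/r}]]$.

\begin{lemma}\label{lem:rect}
A holonomic $W$-module $M$ with a moderate irregularity at infinity is
rectangular.
\end{lemma}

\begin{proof}
Let $m\in M$. For some $l\in\ZZ$ its image lies in
$\bigoplus_iz^l\,\CC[[z^{-1/r}]]\,e_i$, and by \eqref{eq:HLT} this lattice
is stable under $\partial_z$. Choose a basis of $\CC(z)\otimes_{\CC[z]}M$
over $\CC(z)$. It differs from $(e_i)$ by a fixed matrix in
$\mathrm{GL}_d(K)$. Hence the coordinates of $\partial_z^jm$ in this basis
are rational functions whose pole orders at infinity are bounded
independently of $j$. In other words, all the $\partial_z^jm$ lie in one
finitely generated module over the ring $S$ of rational functions with no
pole at infinity. As $S$ is Noetherian, for some $q\geq1$ we have
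\[
\partial_z^qm=\sum_{j<q}s_j\,\partial_z^jm\qquad(s_j\in S)
\]
in $\CC(z)\otimes_{\CC[z]}M$. So there is a non-zero polynomial $h$ such
that $P:=h\partial_z^q-\sum_{j<q}hs_j\partial_z^j$ belongs to $W$ and
$Pm=0$ in $M$. Since $\deg(hs_j)\leq\deg h$, the operator $P$ is
rectangular.
\end{proof}

\subsection{Series solutions at infinity}

Let $\tO$ be the inductive limit, as $R\to\infty$, of the spaces of
holomorphic functions on the universal covering of $\{|z|>R\}$. It is a
$W$-module, and the substitution $\log z\mapsto\log z+2\pi i$ defines a
$W$-linear automorphism $T$ of it. If $M$ is holonomic, $\Hom_W(M,\tO)$ is
the space of its multivalued solutions near infinity, and $T$ acts on this
space as $A(M)$. Therefore
\begin{equation}\label{eq:mu}
\mu_k(M,\lambda)=\dim\Hom_W\bigl(M,\Ker\,(T-\lambda)^k\bigr).
\end{equation}

\begin{lemma}\label{lem:growth}
If $f\in\tO$ is annihilated by a rectangular operator, then there is $c>0$
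such that $f(z)=O(e^{c|z|})$ as $|z|\to\infty$ with $0\leq\arg z\leq2\pi$.
\end{lemma}

\begin{proof}
Let the operator be \eqref{eq:rect}. If $q=0$, then $f=0$. Otherwise,
divide it by the coefficient of $\partial_z^q$, which has degree $p$. We
find that $y={}^t(f,f',\dots,f^{(q-1)})$ satisfies a system $y'=H(z)y$ with
$\|H(z)\|\leq c$ for $|z|\geq R$, for suitable $c$ and $R$. Gronwall's
inequality gives
$\|y(\rho e^{i\theta})\|\leq\|y(Re^{i\theta})\|\,e^{c(\rho-R)}$ for
$\rho\geq R$, and $\|y(Re^{i\theta})\|$ is bounded for
$0\leq\theta\leq2\pi$.
\end{proof}

For a complex $k\times k$ matrix $B$, set $z^B:=\exp(B\log z)$ and let
$E_B$ be the space of the series
\[
f=z^B\sum_{n\in\ZZ}a_nz^n\qquad(a_n\in\CC^k)
\]
for which there exists $C>0$ such that
\begin{equation}\label{eq:bound}
\|a_n\|\leq\frac{C^n}{n!},\qquad\|a_{-n}\|\leq C^n\qquad(n\geq1).
\end{equation}
Such a series converges for $|z|>C$, and $z$ and $\partial_z$ preserve
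\eqref{eq:bound} up to a change of $C$. So $E_B$ is a $W$-submodule of
$\tO^k$. We write $E^*_B$ for the corresponding $W^*$-module of series in
$w$.

\begin{lemma}\label{lem:count}
Let $M$ be holonomic and rectangular. If $e^{2\pi iB}$ is conjugate to the
Jordan block of size $k$ with eigenvalue $\lambda$, then
\[
\mu_k(M,\lambda)=\dim\Hom_W(M,E_B).
\]
\end{lemma}

\begin{proof}
Consider the $W$-module $F_B:=\{f\in\tO^k\mid Tf=e^{2\pi iB}f\}$, which
contains $E_B$. In a Jordan basis of $\CC^k$ its defining equations read
$(T-\lambda)f_j=f_{j+1}$ for $j<k$ and $(T-\lambda)f_k=0$. Hence
$f\mapsto f_1$ is an isomorphism $F_B\simto\Ker\,(T-\lambda)^k$. By
\eqref{eq:mu}, it suffices to show that every $u\in\Hom_W(M,F_B)$ takes its
values in $E_B$.

For $m\in M$ the function $z^{-B}u(m)$ is single-valued, so it has a
Laurent expansion $\sum_na_nz^n$ for large $|z|$. Lemma \ref{lem:growth}
applies to the components of $u(m)$, and $z^{-B}$ has polynomial growth for
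$0\leq\arg z\leq2\pi$. Thus $\|z^{-B}u(m)\|\leq e^{c|z|}$ for $|z|\geq R$,
for suitable $c$ and $R$. Cauchy's inequalities on the circles $|z|=n$ and
$|z|=R$ give
\[
\|a_n\|\leq\frac{e^{cn}}{n^n}\leq\frac{e^{cn}}{n!},\qquad
\|a_{-n}\|\leq e^{cR}R^n\qquad(n\geq R),
\]
and \eqref{eq:bound} follows.
\end{proof}

\section{Proof of Theorem \ref{MT-1}}\label{dim-1}

We first compute the Fourier transform of the module $E_B$.

\begin{proposition}\label{prop:laplace}
If no eigenvalue of $B$ is an integer, then the $W^*$-modules
$(E_B)^\wedge$ and $E^*_{-B-1}$ are isomorphic.
\end{proposition}

\begin{proof}
Define invertible matrices $G_n$ ($n\in\ZZ$), commuting with $B$, by
$G_0=1$ and $G_n=(B+n)G_{n-1}$. Explicitly, for $n\geq1$ we have
\[
G_n=\prod_{j=1}^n(B+j),\qquad G_{-n}^{-1}=\prod_{j=1}^n(B+1-j).
\]
The matrices $(B+j)/j$ and $(B+1-j)/j$ ($j\geq1$) are invertible, and they
tend to $1$ and $-1$ respectively. So their operator norms and those of
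their inverses have a common bound $\kappa$, and
\begin{equation}\label{eq:gamma}
\|G_n\|,\ \|G_{-n}^{-1}\|\leq\kappa^nn!,\qquad
\|G_n^{-1}\|,\ \|G_{-n}\|\leq\frac{\kappa^n}{n!}\qquad(n\geq1).
\end{equation}
Now set
\[
\SL\Bigl(\sum_{n\in\ZZ}z^{B+n}a_n\Bigr):=\sum_{n\in\ZZ}w^{-B-1-n}G_na_n
=w^{-B-1}\sum_{n\in\ZZ}b_nw^n,
\]
where $b_n:=G_{-n}a_{-n}$. By \eqref{eq:gamma} we have
\[
\|b_n\|\leq\frac{\kappa^n}{n!}\|a_{-n}\|,\qquad
\|b_{-n}\|\leq\kappa^nn!\,\|a_n\|\qquad(n\geq1).
\]
Since $a_n=G_n^{-1}b_{-n}$ for all $n\in\ZZ$, the same inequalities hold
with $a$ and $b$ exchanged. Therefore $(a_n)$ satisfies an estimate of the
form \eqref{eq:bound} if and only if $(b_n)$ does, and $\SL$ is a linear
bijection from $E_B$ to $E^*_{-B-1}$.

It remains to show that $\SL(\partial_zf)=w\SL(f)$ and
$\SL(zf)=-\partial_w\SL(f)$. All these operations act term by term, so we
may take $f=z^{B+n}a$. Then
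\begin{align*}
\SL(\partial_zf)&=w^{-B-n}G_{n-1}(B+n)a=w^{-B-n}G_na=w\SL(f),\\
\SL(zf)&=w^{-B-2-n}(B+n+1)G_na=-\partial_w\SL(f).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT-1}]
Write $\lambda=e^{2\pi i\alpha}$. As $\lambda\neq1$, we have
$\alpha\notin\ZZ$. Let $B$ be the Jordan block of size $k$ with eigenvalue
$\alpha$. Then $e^{2\pi iB}$ and $e^{2\pi i(-B-1)}$ are conjugate to the
Jordan blocks of size $k$ with eigenvalues $\lambda$ and $\lambda^{-1}$
respectively. By Lemma \ref{lem:rect} and \eqref{eq:stable}, both $M$ and
$M^\wedge$ are rectangular. Hence Lemma \ref{lem:count} and Proposition
\ref{prop:laplace} give
\begin{align*}
\mu_k(M,\lambda)&=\dim\Hom_W(M,E_B)
=\dim\Hom_{W^*}\bigl(M^\wedge,(E_B)^\wedge\bigr)\\
&=\dim\Hom_{W^*}(M^\wedge,E^*_{-B-1})=\mu_k(M^\wedge,\lambda^{-1}).\qedhere
\end{align*}
\end{proof}

The following examples show that neither assumption of the theorem can be
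dropped.

\begin{example}
Let $\alpha\in\CC\setminus\ZZ$ and $M=W/WP$.
\begin{enumerate}
\item[(i)] For $P=z^2\partial_z-\alpha z+1$ the module $M$ is regular at
infinity, and its solutions are the multiples of
$f=z^\alpha e^{1/z}\in E_\alpha$. The series
\[
\SL(f)=w^{-\alpha-1}\sum_{n\geq0}
\frac{w^n}{n!\,\alpha(\alpha-1)\cdots(\alpha-n+1)}
\]
is a solution of $P^\wedge=w\partial_w^2+(\alpha+2)\partial_w+1$ with
monodromy $e^{-2\pi i\alpha}$. This operator also has a non-zero entire
solution. Thus $\mu(M^\wedge,1)=1$, while $\mu(M,1)=0$.
\item[(ii)] For $P=z\partial_z-\alpha-z^2$ the solutions are the multiples
of $z^\alpha e^{z^2/2}$. So the irregularity at infinity is not moderate,
and $\mu(M,e^{2\pi i\alpha})=1$. The operator
$P^\wedge=-(\partial_w^2+w\partial_w+\alpha+1)$ has no singular point in
$\CC$, so $A(M^\wedge)$ is the identity.
\end{enumerate}
\end{example}

\section{Regular holonomic D-modules in higher dimensions}\label{dim-N}

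Now let $X=\CC^N_z$ and $Y=\CC^N_w$, and define the Fourier transform by
$z_i\mapsto-\partial_{w_i}$, $\partial_{z_i}\mapsto w_i$. Let $M$ be an
algebraic regular holonomic $\SD_X$-module and $\mathcal{F}:=\Sol_X(M)$ its
complex of holomorphic solutions. Fix $w_0\in Y\setminus\{0\}$ such that
$M^\wedge$ is an integrable connection in a neighborhood of $\CC^*w_0$. (By
\cite[Corollary 4.5]{IT20}, this holds for the points $w_0$ considered in
\cite[Section 4]{KT24}.) Let $A$ be the monodromy of the solutions of
$M^\wedge$ along the loop $e^{i\theta}w_0$ ($0\leq\theta\leq2\pi$).

Define $g\colon X\to\CC$ by $g(z)=\langle z,w_0\rangle$. The sheaves
$\rmR^pg_!\mathcal{F}$ are local systems outside a finite set. Let $\Phi_p$
be the monodromy of $\rmR^pg_!\mathcal{F}$ along a large clockwise circle,
that is, along a positively oriented small loop around
$\infty\in\mathbb{P}^1$. The monodromy zeta functions of
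$\rmR g_!\mathcal{F}$ at $\infty$ are
\[
\zeta(t):=\prod_p\det(1-t\Phi_p)^{(-1)^p},\qquad
\widetilde\zeta(t):=\prod_p\det(t-\Phi_p)^{(-1)^p}.
\]
The last assertion of the following theorem is \cite[Theorem 4.1]{KT24}.

\begin{theorem}\label{MT-2}
Let $\lambda\in\CC^*\setminus\{1\}$. For all $k\geq1$ we have
\[
\dim\Ker\,(\Phi_p-\lambda)^k=
\begin{cases}
\dim\Ker\,(A-\lambda)^k&(p=N-1),\\
0&(p\neq N-1).
\end{cases}
\]
In particular, the multiplicity of the eigenvalue $\lambda$ of $A$ is the
exponent of $1-\lambda t$ in $\zeta(t)^{(-1)^{N+1}}$, and also that of
$t-\lambda$ in $\widetilde\zeta(t)^{(-1)^{N+1}}$.
\end{theorem}

\begin{proof}
After dual linear changes of coordinates in $X$ and $Y$, we may assume that
$w_0=(1,0,\dots,0)$ and $g=z_1$. The direct image $\int_gM$ is then the
Koszul complex of $\partial_{z_2},\dots,\partial_{z_N}$ acting on $M$,
placed in degrees $1-N,\dots,0$. Set $M_j:=H^j\int_gM$. The Fourier
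transform of this complex in the variable $z_1$ is the Koszul complex of
$w_2,\dots,w_N$ acting on $M^\wedge$, which computes the derived
restriction of $M^\wedge$ to the line $\CC w_0$. Since $M^\wedge$ is
locally free near $\CC^*w_0$, the module $M_j^\wedge$ vanishes on $\CC^*$
for $j\neq0$, and $A(M_0^\wedge)$ is conjugate to $A$.

We use two standard facts on regular holonomic modules: direct images
preserve regularity, and the de Rham functor commutes with direct images
and duality (\cite[Theorems 6.1.5 and 7.1.1]{HTT08}). By the first, each
$M_j$ is regular holonomic, so Theorem \ref{MT-1} applies to it. By the
second,
\[
\Sol_{\CC}\Bigl(\int_gM\Bigr)[1]\simeq\rmR g_!\mathcal{F}[N].
\]
Outside a large disk each $\Sol_{\CC}(M_j)$ is a local system in degree
$0$, so there it is isomorphic to $\rmR^{N-1-j}g_!\mathcal{F}$. In view of
the orientations, $\Phi_{N-1-j}$ is conjugate to $A(M_j)^{-1}$. Theorem
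\ref{MT-1} now gives
\[
\dim\Ker\,(\Phi_{N-1-j}-\lambda)^k=\mu_k(M_j,\lambda^{-1})
=\mu_k(M_j^\wedge,\lambda).
\]
The right-hand side is $\dim\Ker\,(A-\lambda)^k$ for $j=0$, and zero
otherwise.
\end{proof}

\end{document}
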